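\documentclass[reprint,onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pW}{p_{\mathrm{W}}}
\newcommand{\fW}{f_{\mathrm{W}}}
\newcommand{\pM}{p_{\mathrm{MH}_m}}
\newcommand{\fM}{f_{\mathrm{MH}_m}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Optimal particle approximations of Wigner distributions for $n$ arbitrary observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner distribution of $n$ Hermitian matrices is known to be a weak limit of discrete Margenau-Hill measures, the $m$th of which lives on the averages of $m$ tuples of eigenvalues. We prove norm convergence in the Sobolev space $H^{-s}$ whenever $r=s-n/2>0$, and find the exact rate for every non-commuting pair and for generic larger tuples. This rate is not optimal. For every tuple, we construct signed measures on the same grid, with the same exact marginals, that have error $O(m^{-r})$ and total variation $O(m^{(n-1)/2})$. They use a vanishing fraction of the grid: for $s\neq n^2/2$, the error with $N$ particles is $O(N^{-\min\{r/(n-1),\,s/n\}})$. None of these exponents can be improved in general. The construction rests on a new bound for the Wigner distribution, which holds regardless of eigenvalue crossings.
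\end{abstract}

\maketitle

\section{Introduction}

In 1969, R.~F.~V.~Anderson studied Weyl's functional calculus for a tuple of self-adjoint operators $\hat A_1,\dots,\hat A_n$ \cite{Anderson}. Its expectation in a state $\rho$ is the Wigner distribution $\pW$, whose quasi-characteristic function is
\[
\fW(\xi)=\tr\big(\rho\, e^{i\xi\cdot\hat A}\big),\qquad \xi\cdot\hat A=\sum_{k=1}^n\xi_k\hat A_k .
\]
In 1986, L.~Cohen and M.~O.~Scully considered this distribution for two spin components, alongside a discrete one of Margenau-Hill type \cite{Cohen}. In 2020, R.~Schwonnek and R.~F.~Werner described its support and singularities for arbitrary Hermitian matrices \cite{SW}. In general, $\pW$ is too singular to be a measure.

In 2024, R.~Sabbagh, O.~Movilla Miangolarra, H.~Hezari, and T.~T.~Georgiou approximated $\pW$ by finitely many signed point masses, or particles \cite{Sabbagh}. Their measures $\pM$ have the quasi-characteristic functions
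\[
\fM(\xi)=\frac1{n!}\sum_{\pi\in S_n}\tr\Big(\rho\Big(\prod_{k=1}^n e^{i\xi_{\pi(k)}\hat A_{\pi(k)}/m}\Big)^m\Big).
\]
These measures are real, depend linearly on $\rho$, and reproduce the measurement statistics of each $\hat A_k$. They are supported on the grid
\[
\Lambda_m=\frac1m\underbrace{(\Lambda+\dots+\Lambda)}_{m\ \text{terms}},\qquad \Lambda=\sigma(\hat A_1)\times\dots\times\sigma(\hat A_n),
\]
where $\sigma$ denotes the spectrum. The main result of Ref.~\cite{Sabbagh} is that $\pM\to\pW$ weakly, and uniformly after smearing with a band-limited Schwartz function. The underlying bound on $\fM-\fW$ is of order $1/m$, with a factor that grows exponentially in $|\xi|$.

In this work, we determine how accurate a particle approximation of $\pW$ can be, and how many particles and how much negative weight that accuracy requires. Errors are measured without smearing, in the norm of $H^{-s}$ with $r=s-n/2>0$.

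First, we show that the worst-case error of $\pM$ over states is of exact order $m^{-2r/3}$ for every non-commuting pair, and $m^{-r/2}$ for generic tuples with $n\ge3$, until these rates saturate at $m^{-2}$ (Proposition 1). Then, for every tuple, we construct measures $q_m$ that have all the properties of $\pM$ listed above and satisfy
\[
\|q_m-\pW\|_{H^{-s}}\le Cm^{-r},\qquad \|q_m\|_{\TV}\le Cm^{(n-1)/2},\qquad \#q_m\le Cm^{\max\{n-1,\,nr/s\}} .
\]
Here $\#q_m$ is the number of particles, and the last bound acquires a logarithmic factor when $s=n^2/2$. This is our main result (Proposition 3). Finally, we prove matching lower bounds (Proposition 4). Those on the total variation and on the number of particles hold even if the particles may be placed anywhere and the marginals are unconstrained.

The difficulty lies in controlling the size of $\pW$ for an arbitrary tuple. The location of its singularities is a classical subject in the theory of hyperbolic systems \cite{ABG,JS,Jefferies}. When the eigenvalues and eigenprojections of $\xi\cdot\hat A$ are smooth for $\xi\ne0$, the exponent $(n-1)/2$ is familiar from Fourier integral operators \cite{SSS}. In general, however, eigenvalues cross and are not smooth. We avoid analyzing the crossings by using a finiteness property of parametric integrals (Proposition 2). S.~Basu et al.\ used this property earlier to estimate oscillatory integrals \cite{Basu}. Recent work on the Weyl calculus concerns positivity \cite{DK} and quantum algorithms \cite{NY}. We are not aware of earlier sharp rates for particle approximations of $\pW$.

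\section{Preliminaries}

This section fixes the notation and states the results that we take from the literature. The observables are $n\ge2$ Hermitian $d\times d$ matrices. We assume that none is a multiple of the identity, since such an observable has a deterministic outcome. An affine change of each coordinate affects only constants, so we take the extreme eigenvalues of each $\hat A_k$ to be $0$ and $1$. Then $\pW$ is real and supported in $K=[0,1]^n$ \cite{SW}. The grid $\Lambda_m$ is a Cartesian product whose $k$th factor contains both $\sigma(\hat A_k)$ and $\{0,1/m,\dots,1\}$.

We write $\mu_k$ for the law of $\hat A_k$ in the state $\rho$. Marginals are always taken along the $n$ coordinate axes, and $|E|$ is the volume of a set $E$. A \emph{$j$-cube} is one of the $2^{jn}$ closed dyadic cubes of side $2^{-j}$ in $K$. Constants in the upper bounds depend only on $n$, $d$, and $s$. Constants in the lower bounds may depend on the tuple.

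\subsection{Sobolev norms}

For a distribution $v$, let $f_v(\xi)=\langle v,e^{i\xi\cdot x}\rangle$ and
\[
\|v\|_{H^t}^2=(2\pi)^{-n}\int_{\R^n}|f_v(\xi)|^2(1+|\xi|^2)^t\,d\xi .
\]
The spaces $H^{-s}$ and $H^s$ are dual. A nonzero finite sum of point masses belongs to $H^{-s}$ exactly when $s>n/2$. We therefore fix
\[
s>n/2,\qquad r=s-n/2,\qquad \ell=\lfloor s\rfloor+1 .
\]
For $\eta>0$, let $[v]_\eta$ be the $H^{-s}$ norm of the push-forward of $v$ under $x\mapsto x/\eta$. The bound $|\fW|\le1$ and Plancherel's theorem give
\begin{equation}\label{scaled}
[\pW]_\eta\le C,\qquad [g]_\eta\le\eta^{n/2}\|g\|_{L^2}\quad\text{for } g\in L^2 .
\end{equation}
The total variation of a measure $q$ is denoted by $\|q\|_{\TV}$. If $q$ has unit mass, its negative part has mass $(\|q\|_{\TV}-1)/2$.

\subsection{Definable sets}

We call a set or function \emph{definable} if it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. Semialgebraic sets are definable. Definability is preserved by finite Boolean operations, projections, composition, and differentiation. We need the following two results.

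\head{Theorem (parametric integrals \cite{CLR,CM})} Let $F(z,y)$ be a semialgebraic function on $X\times\R^n$, with $X$ semialgebraic. If $F(z,\cdot)$ is integrable for every $z\in X$, then $\int F(z,y)\,dy$ is a finite sum of products of globally subanalytic functions of $z$ and their logarithms. In particular, it is definable.

\head{Theorem (uniform finiteness \cite{DM})} If $E\subseteq\R^a\times\R^b$ is definable, then the number of connected components of $\{x:(z,x)\in E\}$ is bounded independently of $z$.

\subsection{Three classical results}

\head{Theorem (mean value inequality \cite[Sec.~9, Lemma 2]{FS})} Let $\theta>0$, and let $w$ be harmonic near a closed ball $D$ with center $z$. Then $|w(z)|^\theta\le C|D|^{-1}\int_D|w|^\theta$, where $C$ depends only on $\theta$ and the dimension.

\head{Theorem (Bramble-Hilbert \cite{DS})} Let $R$ be a fixed cube, and let $|\phi|_{H^s(R)}$ be the top-order Sobolev-Slobodeckij seminorm. For each $\phi\in H^s(R)$ there is a polynomial $P$ of degree less than $s$ with $\|\phi-P\|_{H^s(R)}\le C|\phi|_{H^s(R)}$.

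\head{Theorem (Motzkin-Taussky \cite{MT})} If $\hat A$ and $\hat B$ are Hermitian and the eigenvalues of $a\hat A+b\hat B$ are linear forms in $(a,b)$, then $\hat A$ and $\hat B$ commute.

\section{Results}

We begin with the rate of convergence of $\pM$. We then bound the size of $\pW$, use this bound to construct $q_m$, and prove that the construction is optimal.

\subsection{Rate of convergence of the Margenau-Hill distributions $\pM$}

For $m\ge2$ and $\kappa\in\{3,4\}$, define
\[
\varepsilon_\kappa(m)=\begin{cases}m^{-2r/\kappa},&r<\kappa,\\ m^{-2}\sqrt{\log m},&r=\kappa,\\ m^{-2},&r>\kappa.\end{cases}
\]

\head{Proposition 1} Let $\Delta_m=\|\pM-\pW\|_{H^{-s}}$.
\begin{enumerate}
\item[(a)] For every tuple and state, $\Delta_m\le C\varepsilon_4(m)$. If $n=2$, then $\Delta_m\le C\varepsilon_3(m)$.
\item[(b)] Let $\rho=\hat I/d$ and let $m$ be large. If the observables do not all commute, then $\Delta_m\ge c\,\varepsilon_3(m)$. If $\tr(\hat A_j[\hat A_k,\hat A_l])\neq0$ for some $j,k,l$, then $\Delta_m\ge c\,\varepsilon_4(m)$.
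\end{enumerate}

The cancellation behind (a) is standard for symmetrized product formulas \cite{Strang,COS}. Similar fractional rates occur for difference schemes with rough data \cite{BTW}.

\head{Proof} Write $\xi=t\omega$ with $|\omega|=1$, and let $\tau=t/m$. For small $\tau$, the Baker-Campbell-Hausdorff series gives
\begin{equation}\label{bch}
\Big(\prod_k e^{i\tau\omega_{\pi(k)}\hat A_{\pi(k)}}\Big)^m=e^{itH_\pi(\tau)},\qquad H_\pi(\tau)=\omega\cdot\hat A+\tau B_\pi+\tau^2D_\pi+O(\tau^3).
\end{equation}
Here $H_\pi(\tau)$ is Hermitian and analytic in $\tau$, and $B_\pi$, $D_\pi$ are homogeneous polynomials in $\omega$ of degrees $2$ and $3$. Reversing $\pi$ replaces $H_\pi(\tau)$ by $H_\pi(-\tau)$, so $\sum_\pi B_\pi=0$.

By Duhamel's formula, the first two derivatives of the map $H\mapsto e^{iH}$ on Hermitian matrices have norm at most one. Expanding this map about $\xi\cdot\hat A$ and averaging over $\pi$ yields
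\[
|\fM-\fW|\le C(t\tau^2+t^2\tau^2)=C(t^3+t^4)/m^2 .
\]

For $n=2$, put $X=i\xi_1\hat A_1/m$, $Y=i\xi_2\hat A_2/m$, and $U=e^{X/2}e^Ye^{X/2}$. The two products in $\fM$ are $e^{\pm X/2}U^me^{\mp X/2}$, and their average is $U^m+O(\tau^2)$. Since $U=e^{X+Y}+O(\tau^3)$ is unitary, $U^m=e^{i\xi\cdot\hat A}+O(m\tau^3)$. Hence $|\fM-\fW|\le C(t^2+t^3)/m^2$.

Both estimates are trivial when $\tau$ is not small. Thus $|\fM-\fW|\le C\min\{1,(1+t)^\kappa/m^2\}$, with $\kappa=4$ in general and $\kappa=3$ for pairs. Integrating the square against $(1+t)^{-2r-1}dt$ proves (a). Part (b) is proved in Appendix \ref{appA}.\done

Multiplying a smooth test function by a cutoff equal to one near $K$ puts it in every $H^s$. Consequently, the weak convergence in Ref.~\cite{Sabbagh} always holds at the rate $O(m^{-2})$. Moreover,
\[
\|\psi*\pM-\psi*\pW\|_{L^\infty}\le\|\psi\|_{H^s}\Delta_m ,
\]
so the convergence is uniform after smearing with any $\psi\in H^s$. This includes Gaussians, which are not band-limited.

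\subsection{Size of the Wigner distribution $\pW$}

We show that, outside $O(\delta^{1-n})$ cubes of side $\delta$, the distribution $\pW$ is a function of size $O(\delta^{-(n+1)/2})$. The cubes are counted with a standard estimate of Vitushkin type \cite{YC}.

\head{Lemma 1} Let $E\subseteq[-1,2]^n$ be measurable. Suppose that its intersection with each axis-parallel affine subspace, including $\R^n$, has at most $C_0$ connected components. Then, for $0<\delta\le1$, the set $E$ can be covered by $C(|E|\delta^{-n}+C_0\delta^{1-n})$ closed cubes of side $\delta$.

\head{Proof} By averaging, some translate of the grid $\delta\Z^n$ has at most $|E|\delta^{-n}$ vertices in $E$. For each cube of this grid that meets $E$, choose a face $F$ of least dimension $k$ that meets $E$. If $k\ge1$, then $E$ misses the relative boundary of $F$. The relative interior of $F$ therefore contains a whole component of the intersection of $E$ with the affine span of $F$. Only $O(\delta^{k-n})$ such spans meet $[-1,2]^n$, and each face belongs to at most $2^n$ cubes.\done

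\head{Proposition 2} Let $M_j=2^{j(n+1)/2}$. For every tuple and state, there are sets $K=Z_0\supseteq Z_1\supseteq\cdots$ with the following properties. Each $Z_j$ is a union of at most $C2^{j(n-1)}$ $j$-cubes, and on $\R^n\setminus Z_j$ the distribution $\pW$ is a function bounded by $2M_j$. The constant $C$ depends only on $n$ and $d$.

\head{Proof} For $h>0$, consider the Poisson extension
\[
u(x,h)=(2\pi)^{-n}\int_{\R^n}e^{-h|\xi|}\fW(\xi)e^{-ix\cdot\xi}\,d\xi .
\]
It is real and harmonic in $(x,h)$, and $u(\cdot,h)\to\pW$ as distributions when $h\to0$. By Plancherel's theorem, every derivative $\partial^ku$ of total order $k$ satisfies
\begin{equation}\label{L2}
h^k\|\partial^ku(\cdot,h)\|_{L^2}\le C_kh^{-n/2}.
\end{equation}
Carrying out the radial integration gives a plane wave formula (compare Ref.~\cite{Jefferies}),
\[
u(x,h)=\frac{(n-1)!}{(2\pi)^n}\int_{|\omega|=1}\operatorname{Re}\tr\Big(\rho\,\big(h+i\omega\cdot x-i\omega\cdot\hat A\big)^{-n}\Big)d\omega .
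\]
The integrand is rational, and it is bounded in $\omega$ for each $h>0$. The substitution $\omega=y/|y|$ turns the integral into one over the unit ball. Hence $u$ and its derivatives are definable, jointly in $(x,h,\hat A,\rho)$. All bounds on numbers of components below therefore depend only on $n$ and $d$.

\emph{Step 1: a high derivative of $u$ is small at most points.} Put $\theta=1/(n+1)$, $L=2(n+1)$, and $B=[-2,3]^n$. Fix $h$ and a unit vector $e\in\R^n$. Let $a=h^{-(n+1)/2}$ and $V=h^L|\partial_e^Lu(\cdot,h)|$. We claim that
\begin{equation}\label{dist}
|\{x\in B:V(x)>ya\}|\le Ch\min\{y^{-2},y^{-1/L}\},\qquad y>0 .
\end{equation}
For $y\ge1$, this follows from Eq.~\eqref{L2} and Chebyshev's inequality. The same argument gives $|\{|u(\cdot,h)|>a\}|\le Ch$.

For $y<1$, it remains to bound the subset of $B$ where $|u|\le a$ and $V>ya$. By uniform finiteness, this set meets each line parallel to $e$ in a bounded number of intervals. On a closed subinterval of length $b$, take the $L$th finite difference of $u$ with step $b/L$. Its modulus is at most $2^La$. By the mean value theorem, it is also at least $(b/L)^Lyah^{-L}$. Thus $b\le2Lhy^{-1/L}$, and Fubini's theorem gives Eq.~\eqref{dist}.

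Since $1/L<\theta<2$, integrating Eq.~\eqref{dist} against $y^{\theta-1}dy$ gives $\int_BV^\theta\le Cha^\theta=Ch^{1/2}$. By harmonicity, $\partial_h^Lu=(-\nabla_x^2)^{L/2}u$. This is a fixed finite linear combination of derivatives $\partial_e^Lu$, because $L$th powers of linear forms span the homogeneous polynomials of degree $L$. Therefore
\begin{equation}\label{small}
\int_B\big(h^L|\partial_h^Lu(x,h)|\big)^\theta dx\le Ch^{1/2}.
\end{equation}

\emph{Step 2: $u$ stays bounded as $h\to0$ at most points.} For $0<\delta\le1$, let
\[
E_\delta=\big\{x\in[-1,2]^n:\ |u(x,h)|>2\delta^{-(n+1)/2}\text{ for some }h\in(0,\delta]\big\}.
\]
We show that $|E_\delta|\le C\delta$. Put $t_i=2^{-i}\delta$ and $V_i(x)=\sup_{t_i/2\le h\le t_i}h^L|\partial_h^Lu(x,h)|$. Taylor's formula about $h=\delta$ gives
\[
\sup_{0<h\le\delta}|u(x,h)|\le\sum_{k<L}\delta^k|\partial_h^ku(x,\delta)|+\sum_{i\ge0}V_i(x).
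\]
By Eq.~\eqref{L2}, the first sum exceeds $\delta^{-(n+1)/2}$ on a set of volume at most $C\delta$.

For the second sum, apply the mean value inequality to $\partial_h^Lu$ on balls of radius $t_i/4$. This gives
\[
V_i(x)^\theta\le Ct_i^{-n-1}\int_{t_i/4}^{5t_i/4}\int_{|x'-x|\le t_i/4}\big(h^L|\partial_h^Lu(x',h)|\big)^\theta dx'\,dh .
\]
By Eq.~\eqref{small}, the integral of $V_i^\theta$ over $[-1,2]^n$ is at most $Ct_i^{1/2}$. Since $\theta<1$, the integral of $(\sum_iV_i)^\theta$ is at most $C\delta^{1/2}$. By Chebyshev's inequality, the second sum also exceeds $\delta^{-(n+1)/2}$ on a set of volume at most $C\delta$.

\emph{Step 3: the cubes.} The sets $E_\delta$ form a definable family. By uniform finiteness and Lemma 1, the closure $\overline{E_\delta}$ is covered by $C\delta^{1-n}$ cubes of side $\delta$. Letting $h\to0$ shows that $\pW$ is a function bounded by $2\delta^{-(n+1)/2}$ on $(-1,2)^n\setminus\overline{E_\delta}$. Also, $\pW$ vanishes outside $K$. We may therefore take $Z_j$ to be the union of the $j$-cubes that meet $K\cap\bigcap_{i=1}^j\overline{E_{2^{-i}}}$.\done

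\subsection{Particle approximations $q_m$}

We place particles densely where $\pW$ is large and sparsely elsewhere, as in adaptive piecewise polynomial approximation \cite{BS}. Two lemmas are needed. The first concentrates a function on few cubes without changing its marginals. Its proof uses a rounding argument familiar from discrepancy theory \cite{BF}.

\head{Lemma 2} Let $G$ be a real function on $K$ with $|G|\le M$, and let $a_Q=\|G\|_{L^\infty(Q)}$ for each $j$-cube $Q$. There is a real function $b$ with the same marginals as $G$ that is bounded by $CM$ and supported on at most $C(2^j+\sum_Qa_Q/M)$ $j$-cubes.

\head{Proof} Let $\delta=2^{-j}$. A \emph{slab} is a set $\{x\in K:x_k\in I\}$, where $I$ is a dyadic interval of length $\delta$. There are $n2^j$ slabs. Let $\bar G$ be obtained by averaging $G$ over each cube.

Consider the functions that are constant on each cube, take values in $[0,M]$, and have the same integral over each slab as the positive part of $\bar G$. They form a nonempty polytope, and they all have the same marginals. At a vertex of this polytope, at most $n2^j$ values lie strictly between $0$ and $M$, and at most $\sum_Qa_Q/M$ values equal $M$. Choose such a vertex, do the same for the negative part, and subtract. The result has the marginals of $\bar G$.

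Next, let $F_k$ be the $k$th marginal of $G-\bar G$. For a slab $\{x_k\in I\}$, let $\nu=\lceil\sum a_Q/M\rceil$, where the sum is over the cubes of the slab. The slab contains at least $\nu$ cubes. Moreover, $\int_IF_k=0$ and $|F_k|\le2M\nu\delta^{n-1}$ on $I$. If $\nu>0$, place the function $F_k(x_k)/(\nu\delta^{n-1})$ on $\nu$ cubes of the slab. It is bounded by $2M$, its $k$th marginal is $F_k1_I$, and its other marginals vanish. Adding these functions, over all slabs, to the one above gives $b$.\done

The second lemma replaces a distribution by particles on a uniform grid.

\head{Lemma 3} For $0<\eta\le1/\ell$, there is a linear map $T_\eta$ from real distributions supported in $K$ to real measures on $\eta\Z^n\cap K$ with the following properties.
\begin{enumerate}
\item[(a)] $\|T_\eta v-v\|_{H^{-s}}\le C\eta^r[v]_\eta$.
\item[(b)] The particles of $T_\eta v$ lie within distance $C\eta$ of the support of $v$.
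\item[(c)] The vector of weights of $T_\eta v$ has Euclidean norm at most $C[v]_\eta$. For a function $g$, $\|T_\eta g\|_{\TV}\le C\|g\|_{L^1}$.
\item[(d)] The marginals of $T_\eta v$ are obtained from those of $v$ by a linear map $T_\eta^{(1)}$ that preserves total mass. This map satisfies (b). For probability measures $\mu$ on $[0,1]$, it also satisfies $\|T^{(1)}_\eta\mu\|_{\TV}\le C$ and $\|T^{(1)}_\eta\mu-\mu\|_{H^{-r-1/2}(\R)}\le C\eta^r$.
\end{enumerate}

\head{Proof} See Appendix \ref{appB}.\done

\head{Proposition 3 (main result)} For every tuple, every $s>n/2$, and every $m\ge2$, there is a real signed measure $q_m$ on $\Lambda_m$ that depends linearly on $\rho$, has the marginals $\mu_1,\dots,\mu_n$, and satisfies
\[
\|q_m-\pW\|_{H^{-s}}\le Cm^{-r},\qquad \|q_m\|_{\TV}\le Cm^{(n-1)/2},
\]
\[
\#q_m\le C\begin{cases}m^{n-1},&s<n^2/2,\\ m^{n-1}(\log m)^{1+2/n},&s=n^2/2,\\ m^{nr/s},&s>n^2/2.\end{cases}
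\]
The constant $C$ depends only on $n$, $d$, and $s$.

\head{Proof} It suffices to treat one state at a time. Indeed, fix $d^2$ states that form a basis of the Hermitian matrices. Every state is a combination of these with bounded coefficients. Extending the construction linearly from the basis therefore preserves the marginals and all three bounds. We may also assume that $m$ is large, since for bounded $m$ the product of the $\mu_k$ will do. Choose $J$ with $2^J\le m<2^{J+1}$.

\emph{Step 1: decomposition.} Let $G_j$ be the function equal to $\pW$ outside $Z_j$ and to zero on $Z_j$. By Proposition 2,
\[
|G_j|\le2\sum_{i=1}^jM_i1_{Z_{i-1}},\qquad |Z_i|\le C2^{-i}.
\]
This majorant is constant on the interior of each $j$-cube. It is at most $CM_j$, and its integral is at most $C\sum_{i\le j}2^{i(n-1)/2}\le C2^{-j}M_j$. In the notation of Lemma 2, it follows that $\sum_Qa_Q\le C2^{j(n-1)}M_j$. We obtain a function $b_j$ with the marginals of $G_j$, bounded by $CM_j$ and supported on at most $C2^{j(n-1)}$ $j$-cubes.

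With $G_0=b_0=0$, define $v_j=\pW-G_j+b_j$ and $g_j=v_{j-1}-v_j$. Then
\[
\pW=v_J+\sum_{j=1}^Jg_j .
\]
Each of $v_j$ and $g_j$ is supported on at most $C2^{j(n-1)}$ $j$-cubes. The distribution $v_J$ has the marginals $\mu_k$. Each $g_j$ is a function bounded by $CM_j$ whose marginals vanish. Consequently,
\begin{equation}\label{gj}
\|g_j\|_{L^2}\le C2^{jn/2},\qquad \|g_j\|_{L^1}\le C2^{j(n-1)/2},\qquad [v_J]_{1/m}\le C .
\end{equation}
The last bound follows from the first, Eq.~\eqref{scaled}, and $v_J=\pW-\sum_jg_j$.

\emph{Step 2: discretization.} Let $\beta=n^2/(2s)-1$, so that $nr/s=n-1-\beta$. Define
\[
S=\sum_{j=1}^J2^{j\beta s/(s+n)},\qquad \alpha_j=\frac{2^{j\beta s/(s+n)}}{S},\qquad \bar\eta_j=\big(\alpha_jm^{-r}2^{-jn/2}\big)^{1/s},\qquad \eta_j=\frac{\lceil m\bar\eta_j\rceil}m .
\]
For large $m$, we have $\eta_j\le m^{-r/s}+1/m\le1/\ell$. Set
\[
q'=T_{1/m}v_J+\sum_{j=1}^JT_{\eta_j}g_j .
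\]
This measure lives on $m^{-1}\Z^n\cap K\subseteq\Lambda_m$. By Lemma 3(a), Eqs.~\eqref{scaled} and \eqref{gj}, and $\sum_j\alpha_j=1$,
\[
\|q'-\pW\|_{H^{-s}}\le Cm^{-r}+C\sum_j\eta_j^s2^{jn/2}\le Cm^{-r}+C\sum_j\big(\alpha_jm^{-r}+m^{-s}2^{jn/2}\big)\le Cm^{-r}.
\]

\emph{Step 3: weights and number of particles.} By Lemma 3(b), $T_{1/m}v_J$ has at most $Cm^{n-1}$ particles. By Lemma 3(c) and the Cauchy-Schwarz inequality, its total variation is at most $Cm^{(n-1)/2}$. The remaining terms have total variation at most $C\sum_j\|g_j\|_{L^1}\le Cm^{(n-1)/2}$. Their number of particles is at most
\[
C\sum_j2^{j(n-1)}\big(1+2^{-j}/\eta_j\big)^n\le Cm^{n-1}+C\sum_j2^{-j}\bar\eta_j^{-n}=Cm^{n-1}+Cm^{nr/s}S^{1+n/s}.
\]
The factor $S^{1+n/s}$ is $O(m^\beta)$ if $\beta>0$, equals $J^{1+2/n}$ if $\beta=0$, and is bounded if $\beta<0$. These are the three cases in the statement.

\emph{Step 4: marginals.} By Lemma 3(d), the $k$th marginal of $q'$ is $T^{(1)}_{1/m}\mu_k$. Let $e_k$ be the measure $\mu_k-T^{(1)}_{1/m}\mu_k$ placed on the $k$th coordinate axis. It lives on $\Lambda_m$ and has total mass zero. Thus
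\[
q_m=q'+\sum_{k=1}^ne_k
\]
has exactly the marginals $\mu_k$. Each $e_k$ has bounded total variation and a bounded number of particles. Finally, integrating out the other $n-1$ frequency variables gives
\[
\|e_k\|_{H^{-s}(\R^n)}=C\|\mu_k-T^{(1)}_{1/m}\mu_k\|_{H^{-r-1/2}(\R)}\le Cm^{-r}.
\]
Hence the three bounds pass from $q'$ to $q_m$.\done

\subsection{Optimality}

Near any direction where $\xi\cdot\hat A$ has the largest number of distinct eigenvalues, there is an open convex cone $\Omega$ on which these eigenvalues $\lambda_l(\xi)$ have constant multiplicities $d_l$. They are analytic and homogeneous of degree one on $\Omega$. We call the tuple \emph{curved} if, for some such cone, one of the $\lambda_l$ has a Hessian of rank $n-1$ at some point.

If all these Hessians vanish on $\Omega$, then the characteristic polynomial of $\xi\cdot\hat A$ splits into linear factors. The observables then commute, by the Motzkin-Taussky theorem. In particular, every non-commuting pair is curved.

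\head{Proposition 4} Suppose that the observables do not all commute, and let $\rho=\hat I/d$. There is $c>0$ such that the following hold for all sufficiently small $\epsilon,\eta>0$ and every finite signed measure $q$ on $\R^n$ with $\|q-\pW\|_{H^{-s}}\le\epsilon$.
\begin{enumerate}
\item[(a)] If $q$ is supported on $\eta\Z^n$, then $\epsilon\ge c\,\eta^r$.
\item[(b)] If the tuple is curved, then $\|q\|_{\TV}\ge c\,\epsilon^{-(n-1)/(2r)}$ and $\#q\ge c\,\epsilon^{-(n-1)/r}$.
\item[(c)] If the support of $\pW$ has positive volume, then $\#q\ge c\,\epsilon^{-n/s}$.
\end{enumerate}

\head{Proof} See Appendix \ref{appC}.\done

If the normalized spectra are rational, as they are for spin components, then $\Lambda_m\subseteq(bm)^{-1}\Z^n$ for a fixed integer $b$. In that case, (a) shows that no choice of weights on $\Lambda_m$ improves on the rate $m^{-r}$. For $\epsilon=Cm^{-r}$, the bounds in (b) and (c) are of order $m^{(n-1)/2}$, $m^{n-1}$, and $m^{nr/s}$, which match Proposition 3.

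In terms of the number $N$ of particles, every tuple and state admit an approximation with exact marginals and error
\begin{equation}\label{Nrate}
O\big(N^{-\min\{r/(n-1),\ s/n\}}\big),\qquad s\ne n^2/2 .
\end{equation}
For $s<n^2/2$, this is optimal under the hypothesis of (b). For $s>n^2/2$, it is optimal under the hypothesis of (c). The next section shows that each hypothesis is met by some tuple for every $n$.

\section{Spin-$1/2$ and anticommuting observables}

Here we drop the normalization of the spectra, which does not affect the hypotheses above. Let $\hat\gamma_1,\dots,\hat\gamma_n$ be anticommuting Hermitian matrices with $\hat\gamma_k^2=\hat I$, and take the maximally mixed state. The eigenvalues of $\xi\cdot\hat\gamma$ are $\pm|\xi|$, so the tuple is curved and $\fW(\xi)=\cos|\xi|$.

For even $n$, Poisson's formula for the wave equation shows that on the open unit ball $\pW$ equals
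\[
w_n(x)=c_n(1-|x|^2)^{-(n+1)/2},\qquad c_n\ne0 .
\]
Its support thus has positive volume. This example also attains the exponent $(n+1)/2$ of Proposition 2.

For odd $n$, let $\hat S_x,\hat S_y,\hat S_z$ be the Pauli matrices, and take
\[
\hat A_k=\hat\gamma_k\otimes\hat I\ \ (k\le n-2),\qquad \hat A_{n-1}=\hat\gamma_{n-1}\otimes\hat I+\tfrac12\hat I\otimes\hat S_x,\qquad \hat A_n=\tfrac12\hat I\otimes\hat S_y .
\]
Then $\fW$ is the product of $\cos|(\xi_1,\dots,\xi_{n-1})|$ and $\cos(|(\xi_{n-1},\xi_n)|/2)$. Convolving the two wave kernels gives, near the origin,
\[
\pW(x)=\frac1{2\pi}\frac{\partial}{\partial t}\Big|_{t=1/2}\int_0^\pi w_{n-1}\Big(x_1,\dots,x_{n-2},\,x_{n-1}-\sqrt{t^2-x_n^2}\,\cos\vartheta\Big)d\vartheta .
\]
This function is continuous. It is nonzero at the origin because $w_{n-1}$ is strictly monotone in the radius. The support again has positive volume, so the exponent in Eq.~\eqref{Nrate} is optimal for every $n\ge2$.

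For a single spin-$1/2$ particle, $\tr(\hat S_x[\hat S_y,\hat S_z])=4i\neq0$. Propositions 1, 3, and 4 then give the following exact orders in the maximally mixed state.
\begin{center}
\begin{tabular}{lcc}
\hline
 & \quad$(\hat S_x,\hat S_y)$, $0<r<1$\quad & \quad$(\hat S_x,\hat S_y,\hat S_z)$, $0<r<3$\quad\\
\hline
Points in $\Lambda_m$ & $m^2$ & $m^3$\\
Error of $\pM$ & $m^{-2r/3}$ & $m^{-r/2}$\\
Error of $q_m$ & $m^{-r}$ & $m^{-r}$\\
Particles in $q_m$ & $m$ & $m^2$\\
Total variation of $q_m$ & $m^{1/2}$ & $m$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

The Margenau-Hill measures converge to the Wigner distribution in every Sobolev space $H^{-s}$ that contains point masses. For non-commuting observables, they do so more slowly than their grid allows. The measures $q_m$ keep the grid and the marginals, and they attain the optimal worst-case exponents for the error, the negative weight, and the number of particles simultaneously.

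Some questions remain. At $s=n^2/2$, our upper and lower bounds on the number of particles differ by a power of $\log m$. For non-commuting tuples with $n\ge3$ in which every $\tr(\hat A_j[\hat A_k,\hat A_l])$ vanishes, we have only placed the Margenau-Hill rate between $\varepsilon_3$ and $\varepsilon_4$. Finally, $q_m$ is built for a prescribed $s$, and our proof gives no explicit dependence of the constants on $d$.

\appendix

\section{Proof of Proposition 1(b)}\label{appA}

Fix $\omega$. By Rellich's theorem \cite[Chap.~II, Sec.~6]{Kato}, the eigenvalues of the matrices $H_\pi(\tau)$ in Eq.~\eqref{bch} can be chosen analytic in $\tau$. List all $d\,n!$ of them as
\[
\nu_a(\tau)=\nu_{a0}+\nu_{a1}\tau+\nu_{a2}\tau^2+O(\tau^3),
\]
and write $\mathbb{E}$ for the average over $a$. By the reversal symmetry, $\fM(t\omega)=\mathbb{E}\,e^{it\nu_a(\tau)}=\mathbb{E}\,e^{it\nu_a(-\tau)}$. Also, $\fW(t\omega)=\mathbb{E}\,e^{it\nu_{a0}}$. We consider two kinds of directions.

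Call $\omega$ of \emph{type 4} if some $\nu_{a1}\neq0$. Averaging the two expressions for $\fM$ gives $\fM=\mathbb{E}\,e^{it\nu_{a0}}\cos(\nu_{a1}t\tau)+O(t\tau^2)$. Hence, for $1\le t\le m^{1/2}$,
\[
\fM-\fW=\frac{t^4}{m^2}\Big(P(t)+O\Big(\frac1t+\frac{t^4}{m^2}\Big)\Big),\qquad P(t)=-\tfrac12\mathbb{E}\,\nu_{a1}^2e^{it\nu_{a0}},\qquad P(0)\ne0 .
\]

Call $\omega$ of \emph{type 3} if all $\nu_{a1}=0$ and $\mathbb{E}\,\nu_{a0}\nu_{a2}\ne0$. Then, for $1\le t\le m^{2/3}$,
\[
\fM-\fW=\frac{t^3}{m^2}\Big(P(t)+O\Big(\frac tm+\frac{t^3}{m^2}\Big)\Big),\qquad P(t)=i\,\mathbb{E}\,\nu_{a2}e^{it\nu_{a0}},\qquad P'(0)\ne0 .
\]

Let $\omega$ be of type $\kappa$. Since $P$ is a nonzero trigonometric sum, its mean square on $[T,2T]$ has a positive limit as $T\to\infty$. Choose $t_0$ large and $c_0$ small, so that the error terms are small compared with the root of this limit on $[t_0,c_0m^{2/\kappa}]$. Each interval $[T,2T]$ in this range then contributes at least $c\,m^{-4}T^{2\kappa-2r}$ to
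\[
I_m(\omega)=\int_1^\infty|\fM(t\omega)-\fW(t\omega)|^2\,t^{-2r-1}dt .
\]
Summing over dyadic $T$ gives $\liminf_m I_m(\omega)/\varepsilon_\kappa(m)^2>0$. Now $\Delta_m^2\ge c\int I_m(\omega)\,d\omega$ and $\varepsilon_4\ge c\,\varepsilon_3$. By Fatou's lemma, it suffices to show that almost every $\omega$ is of type 3 or 4 under the first hypothesis, and of type 4 under the second.

Comparing coefficients in $\sum_a\nu_a(\tau)^2=\sum_\pi\tr H_\pi(\tau)^2$ gives
\[
\sum_a(\nu_{a1}^2+2\nu_{a0}\nu_{a2})=\sum_\pi\tr\big(B_\pi^2+2(\omega\cdot\hat A)D_\pi\big).
\]
The right side is a homogeneous polynomial in $\omega$. Restrict it to the coordinate plane of two non-commuting observables. Let $X,Y$ be the two terms of $\omega\cdot\hat A$, in the order given by $\pi$. Then
\[
B_\pi=\tfrac i2[X,Y],\qquad D_\pi=-\tfrac1{12}\big([X,[X,Y]]+[Y,[Y,X]]\big).
\]
Each summand equals $(-\tfrac14+\tfrac13)\tr([X,Y]^2)$, which is negative off the axes. The polynomial is therefore nonzero almost everywhere, and every direction where it is nonzero is of type 3 or 4.

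Similarly, if all $\nu_{a1}$ vanish, then $\tr((\omega\cdot\hat A)B_\pi)=0$ for every $\pi$. Restrict this cubic polynomial to three coordinates, with terms $X,Y,Z$ in the order given by $\pi$. It equals
\[
\tfrac i2\tr\big((X+Y+Z)([X,Y]+[X,Z]+[Y,Z])\big)=\tfrac i2\tr(X[Y,Z]).
\]
Under the second hypothesis, the cubic is thus nonzero almost everywhere, so almost every $\omega$ is of type 4.\done

\section{Proof of Lemma 3}\label{appB}

We work in the variable $y=x/\eta$, and write $\tilde v$ for the push-forward of $v$. Let $M=\lfloor1/\eta\rfloor\ge\ell$. Choose a real $\chi\in C_0^\infty(-1,1)$ whose integer translates sum to one. For each $k\in\{-1,\dots,M+2\}$, choose $\ell+1$ consecutive integers in $[0,M]$ within distance $\ell+2$ of $k$. Let $\Pi_k$ be Lagrange interpolation at these nodes.

For $k\in\{-1,\dots,M+2\}^n$, put $\Pi_k=\bigotimes_i\Pi_{k_i}$ and $\chi_k(y)=\prod_i\chi(y_i-k_i)$. Define
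\[
\mathcal I\phi=\sum_k\chi_k\Pi_k\phi,\qquad \langle T_\eta v,\phi\rangle=\big\langle\tilde v,\mathcal I[\phi(\eta\,\cdot)]\big\rangle .
\]
Then $T_\eta v$ is a real measure on $\eta\Z^n\cap K$, and (b) holds.

Let $R_k$ be the cube of side $2\ell+6$ centered at $k$. For any functions $\phi_k$,
\begin{equation}\label{local}
\Big\|\sum_k\chi_k\phi_k\Big\|_{H^s}^2\le C\sum_k\|\phi_k\|_{H^s(R_k)}^2 .
\end{equation}
This follows from bounded overlap for integer exponents, and by interpolation for the others.

Up to translation, there are finitely many maps $\Pi_k$. Each is bounded on $H^s(R_k)$, because $s>n/2$, and each reproduces polynomials of degree at most $\ell$. The Bramble-Hilbert theorem therefore gives $\|\phi-\Pi_k\phi\|_{H^s(R_k)}\le C|\phi|_{H^s(R_k)}$. Since $\sum_k\chi_k=1$ near the support of $\tilde v$, and the $R_k$ have bounded overlap, Eq.~\eqref{local} yields
\[
|\langle\tilde v,\phi-\mathcal I\phi\rangle|\le C[v]_\eta\,|\phi|_{H^s(\R^n)} .
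\]
The scaling $|\phi(\eta\,\cdot)|_{H^s}=\eta^r|\phi|_{H^s}$ now proves (a).

Equation \eqref{local} also bounds $\|\mathcal I\phi\|_{H^s}$ by a constant times the Euclidean norm of the values of $\phi$ at the nodes. Likewise, $\|\mathcal I\phi\|_{L^\infty}$ is at most a constant times their largest modulus. By duality, these two bounds give (c).

Finally, let $T^{(1)}_\eta$ be the same construction in one dimension. The operator $\mathcal I$ is a tensor power of an operator that reproduces constants near $[0,1/\eta]$. This proves the claims in (d) about marginals and mass. The argument for (c) gives the bound on the total variation. The argument for (a), in dimension one and with the exponent $r+1/2<\ell$, gives the error bound, since $|f_\mu|\le1$.\done

\section{Proof of Proposition 4}\label{appC}

On the cone $\Omega$, we have $\fW=\sum_l(d_l/d)e^{i\lambda_l}$.

\emph{Part (a).} Since the observables do not all commute, we may assume that $\lambda_1$ has a nonzero Hessian at the center of a closed ball $D\subset\Omega$. Let $k$ be a large multiple of an integer vector in $\Omega$. Then $D+2\pi k\subset\Omega$, and by homogeneity all the Hessians are $O(1/|k|)$ there. We can therefore fix $k$ so that none of the functions $\lambda_l(\zeta+2\pi k)-\lambda_1(\zeta)$ is constant on $D$. By homogeneity, $\lambda_l-\lambda_1$ is also nonconstant for $l\ne1$.

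A nonconstant analytic function has nonzero gradient almost everywhere, so it pushes Lebesgue measure on $D$ forward to an absolutely continuous measure. The Riemann-Lebesgue lemma then gives, as $\eta\to0$,
\[
\int_D\Big(\fW\Big(\frac\zeta\eta\Big)-\fW\Big(\frac{\zeta+2\pi k}\eta\Big)\Big)e^{-i\lambda_1(\zeta)/\eta}\,d\zeta\ \longrightarrow\ \frac{d_1}d|D| .
\]
The function $f_q$ has period $2\pi k/\eta$. The integral is thus unchanged when $\fW$ is replaced by $\fW-f_q$. By the Cauchy-Schwarz inequality, its modulus is at most $C\eta^{-r}\epsilon$. This proves (a).

\emph{Part (b).} Let the Hessian of $\lambda_1$ have rank $n-1$ at a unit vector $\omega_0\in\Omega$. Its kernel is then $\R\omega_0$. By Euler's identity $\xi\cdot\nabla\lambda_l=\lambda_l$, the points $\nabla\lambda_l(\omega_0)$ are distinct. A sufficiently small spherical cap $U$ about $\omega_0$ therefore has the following properties.
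\begin{itemize}
\item The map $\nabla\lambda_1$ embeds $U$ as a hypersurface at positive distance from $\nabla\lambda_l(U)$ for all $l\ne1$.
\item For $\omega\in U$ and $x=\nabla\lambda_1(\omega)$, the function $\omega'\mapsto\lambda_1(\omega')-x\cdot\omega'$ on $U$ has $\omega$ as its only critical point. This point is nondegenerate, and the critical value is zero.
\end{itemize}

Choose a smooth $a\ge0$ with compact support in the cone over $U$ and with $a(\omega_0)>0$. Put $\psi(y)=\int a(\xi)e^{i\xi\cdot y}d\xi$. For any function $\varphi$, write $\varphi_{x,h}=\varphi((\cdot-x)/h)$. Then
\[
\langle\pW,\psi_{x,h}\rangle=\sum_l\frac{d_l}d\int a(\xi)\,e^{i(\lambda_l(\xi)-x\cdot\xi)/h}\,d\xi .
\]
Let $x=\nabla\lambda_1(\omega)$, with $\omega$ in a smaller cap on which $a$ is bounded below. The terms with $l\ne1$ decay faster than any power of $h$. For $l=1$, apply stationary phase in the angular variables \cite[Sec.~7.7]{Hormander}. The leading term is $c(\omega)h^{(n-1)/2}\int a(t\omega)t^{(n-1)/2}dt$, with $|c(\omega)|$ bounded below. For small $h$, we thus find $h$-separated points $x_1,\dots,x_M$, with $M$ of exact order $h^{1-n}$, such that
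\[
|\langle\pW,\psi_{x_i,h}\rangle|\ge2c_1h^{(n-1)/2}.
\]

We next replace $\psi$ by a function of compact support. Let $\|\varphi\|_*=\max_{|\alpha|\le\ell}\sup_y(1+|y|)^{n+1}|\partial^\alpha\varphi(y)|$. For $1$-separated points $y_i$, the Cauchy-Schwarz inequality applied to each derivative gives
\begin{equation}\label{bessel}
\Big\|\sum_iz_i\varphi(\cdot-y_i)\Big\|_{H^s}\le C\|\varphi\|_*\Big(\sum_i|z_i|^2\Big)^{1/2}.
\end{equation}
Since $[\pW]_h\le C$, duality gives $\sum_i|\langle\pW,(\psi-\varphi)_{x_i,h}\rangle|^2\le C\|\psi-\varphi\|_*^2$. Choose $\varphi\in C_0^\infty$, independent of $h$, with $\|\psi-\varphi\|_*$ sufficiently small. Then $|\langle\pW,\varphi_{x_i,h}\rangle|\ge c_1h^{(n-1)/2}$ for at least $M/2$ indices, which we call good.

Let $I$ be any set of at least $M/4$ good indices. For suitable $|z_i|=1$, the function $\phi=\sum_{i\in I}z_i\varphi_{x_i,h}$ satisfies
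\[
\langle\pW,\phi\rangle\ge c_2h^{-(n-1)/2},\qquad \|\phi\|_{H^s}\le Ch^{-r-(n-1)/2},\qquad \|\phi\|_{L^\infty}\le C .
\]
Take $h=(C_1\epsilon)^{1/r}$ with $C_1$ large. Then
\begin{equation}\label{test}
|\langle q,\phi\rangle|\ge\tfrac12c_2h^{-(n-1)/2},
\end{equation}
which proves the bound on $\|q\|_{\TV}$.

Each point lies in the supports of a bounded number of the functions $\varphi_{x_i,h}$. If $\#q\le c_3M$ with $c_3$ small, we could choose $I$ so that $\phi$ vanishes at every particle. This would contradict Eq.~\eqref{test}. Hence $\#q>c_3M\ge c\,\epsilon^{-(n-1)/r}$.

\emph{Part (c).} We use Bakhvalov's bump function argument; see Ref.~\cite{Novak}. The set $\bigcap_jZ_j$ has volume zero. By Proposition 2, there is therefore a cube $D$ on which $\pW$ is a bounded function $g$ with $\int_D|g|>0$.

Divide $D$ into cubes of side $h$ with lower corners $x_i$, and fix $\varphi\in C_0^\infty((0,1)^n)$ with integral one. As $h\to0$,
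\[
\sum_i|\langle g,\varphi_{x_i,h}\rangle|\longrightarrow\int_D|g| .
\]
This is clear for continuous $g$, and follows in general by approximation in $L^1$. Each term of the sum is at most $Ch^n$.

Let $N=\#q$, which we may assume finite, and which is positive for small $\epsilon$. Choose $h$ so that $h^n$ is comparable to a sufficiently small fixed multiple of $1/N$. Discard the at most $N$ cubes whose interiors contain a particle. The remaining functions $\varphi_{x_i,h}$, added with suitable signs, give a function $\phi$ with $\langle q,\phi\rangle=0$ and $\langle\pW,\phi\rangle\ge\frac12\int_D|g|$. By Eq.~\eqref{bessel} and scaling, $\|\phi\|_{H^s}\le Ch^{-s}$. Thus $\epsilon\ge c\,h^s\ge c'N^{-s/n}$.\done

\end{document}
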